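\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=28mm,right=28mm,top=32mm,bottom=32mm]{geometry}
\usepackage{amssymb}
\usepackage{esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp gradient rates in nondivergence-form homogenization]{Sharp gradient rates for homogenization problems in nondivergence-form: endpoints and rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the periodic homogenization of $-A(x/\eps):D^2u^\eps=f$ with zero Dirichlet data, Sprekeler and Tran proved a $W^{1,p}$ corrector estimate of order $\eps^{1+1/p}$, for $1<p<\infty$, H\"older continuous $A$ and $f\in W^{3,q}$, $q>n$. We determine the rate for every $p\in[1,\infty]$. It is $\eps^{1+1/p}$ for $p>1$ and $\eps^2|\log\eps|^{1/2}$ for $p=1$. Only $1+1/p$ derivatives of $f$ are needed, and $A$ may be in VMO or, in the plane, merely measurable. For measurable $A$ in any dimension, the same rates hold for cell averages of the gradient taken with the invariant measure, and the constants depend on $A$ only through its ellipticity. We prove that the rates, the logarithm and the number of derivatives of $f$ are optimal, and that the unweighted estimate fails for measurable $A$ in dimensions $n\geq3$.
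\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded smooth domain and let $\eps\in(0,\frac12]$. This paper is concerned with the problem
\begin{align}\label{ueps}
L^\eps u^\eps:=-A\left(\frac{\cdot}{\eps}\right):D^2u^\eps=f\quad\text{in }\Omega,\qquad u^\eps=0\quad\text{on }\partial\Omega,
\end{align}
where $A$ is measurable, symmetric and $\Z^n$-periodic, with $\lambda I\leq A\leq\Lambda I$ for some $0<\lambda\leq\Lambda$. We fix an exponent $q\in(n,\infty)$ and write $Y:=[0,1]^n$, $L:=-A:D^2$ and $d:=\mathrm{dist}(\cdot,\R^n\setminus\Omega)$. For a periodic function $\phi$ we put $\phi_\eps:=\phi(\cdot/\eps)$. Repeated indices are summed.

The limit $\eps\to0$ is described by the following objects; see \cite{AL89,GTY20}. The invariant measure $r\geq0$ is the periodic solution of $D^2:(rA)=0$ with $\int_Yr=1$, and the effective matrix is $\bar A:=\int_YrA$. The correctors $V=(v^{kl})$ and $\chi=(\chi^{jkl})$ are the periodic functions of mean zero with
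\begin{align}\label{cell}
Lv^{kl}=a_{kl}-\bar a_{kl},\qquad L\chi^{jkl}=a_{ij}\partial_iv^{kl}-c_j^{kl},\qquad c_j^{kl}:=\int_Yr\,a_{ij}\partial_iv^{kl}.
\end{align}
With $\bar L:=-\bar A:D^2$, the homogenized solution $u$ and its first-order correction $z$ solve
\begin{align}\label{uz}
\bar Lu=f,\quad \bar Lz=-c_j^{kl}\partial^3_{jkl}u\quad\text{in }\Omega,\qquad u=z=0\quad\text{on }\partial\Omega.
\end{align}
The errors to be estimated are
\begin{align*}
E^\eps&:=u^\eps-u+2\eps z-\eps^2V_\eps:D^2u,\\
G^\eps&:=\nabla u^\eps-\nabla u+2\eps\nabla z-\eps(\nabla v^{kl})_\eps\,\partial^2_{kl}u=\nabla E^\eps+\eps^2v^{kl}_\eps\,\nabla\partial^2_{kl}u.
\end{align*}

Guo, Tran, Yu \cite{GTY20} showed that $\|u^\eps-u+2\eps z\|_{L^\infty(\Omega)}=\calO(\eps^2)$ for $A\in C^2$ and $f\in C^3$. Related expansions are in Kim, Lee \cite{KL16} and Capdeboscq, Sprekeler, S\"uli \cite{CSS20}. Our starting point is the gradient estimate of Sprekeler, Tran \cite{ST21}.

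\begin{theorem}[\cite{ST21}]\label{thm ST}
If $A$ is H\"older continuous and $f\in W^{3,q}(\Omega)$, then for $1<p<\infty$,
\begin{align*}
\|E^\eps\|_{W^{1,p}(\Omega)}+\|G^\eps\|_{L^p(\Omega)}=\calO(\eps^{1+\frac1p}),\qquad\|u^\eps-u\|_{W^{1,p}(\Omega)}=\calO(\eps).
\end{align*}
\end{theorem}

In \cite{ST21} the optimality of the exponent $1+\frac1p$ is supported by numerical experiments. Later, Jing, Zhang \cite{JZ23} obtained rates in the presence of large drifts by a reduction to divergence-form, and Guo, Sprekeler, Tran \cite{GST25} studied the matrices for which $z$ vanishes. Sprekeler \cite{Spr24} treated discontinuous coefficients under the Cordes condition, proving $H^2$ estimates that contain the boundary correctors, and $L^\infty$ rates for $n\leq3$. See \cite{ST26} for nonlinear equations under a Cordes condition. We know of no rate of the type in Theorem \ref{thm ST} for general measurable $A$, and of no result for $p=1$.

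One would like Theorem \ref{thm ST} to hold for all $p\in[1,\infty]$ and all measurable $A$. We show that this statement fails at $p=1$, and that it fails for measurable $A$ when $n\geq3$. In both cases we prove a substitute.

\subsection{Main results}

We call $A$ \emph{regular} if $A\in\mathrm{VMO}$ or if $n=2$. So continuous coefficients are regular, and in the plane all coefficients are. For regular $A$, the problems above have unique strong solutions.

Throughout, $C$ and $c$ denote positive constants that depend only on $n,\lambda,\Lambda,\Omega$ and the exponents involved. Constants $C_A$ may depend in addition on the VMO modulus of $A$ if $n\geq3$. We write $W^{s,q}$ for the Sobolev--Slobodeckij spaces and set
\begin{align*}
\omega_p(\eps):=\eps^{1+\frac1p}\quad(1<p\leq\infty),\qquad\omega_1(\eps):=\eps^2|\log\eps|^{\frac12}.
\end{align*}

\begin{theorem}[Gradient estimate for $1\leq p\leq\infty$]\label{thm main}
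Let $A$ be regular, $p\in[1,\infty]$ and $f\in W^{1+\frac1p,q}(\Omega)$. Then
\begin{align*}
\|G^\eps\|_{L^p(\Omega)}\leq C_A\,\omega_p(\eps)\,\|f\|_{W^{1+\frac1p,q}(\Omega)}.
\end{align*}
If also $D^3u\in L^p(\Omega)$, then $\|E^\eps\|_{W^{1,p}(\Omega)}=\calO(\omega_p(\eps))$. In addition,
\begin{align*}
\|u^\eps-u\|_{W^{1,\infty}(\Omega)}\leq C_A\,\eps\,\|f\|_{W^{1,q}(\Omega)}.
\end{align*}
\end{theorem}

This contains Theorem \ref{thm ST}, because $f\in W^{3,q}(\Omega)$ makes $D^3u$ bounded. For H\"older continuous $A$ and smooth $f$, the case $p=\infty$ could also be derived from the uniform Lipschitz estimates of \cite{AL89}.

If $A$ is not regular, we use approximation solutions, which need not be unique \cite{Nad97}. Take smooth periodic $A_m\to A$ in $L^1(Y)$ with $\lambda I\leq A_m\leq\Lambda I$. Along a subsequence, the invariant measures converge weakly in $L^{n/(n-1)}(Y)$, the matrices $V$ converge uniformly, and the numbers $c_j^{kl}$ converge. The limits define $r$, $V$ and $c_j^{kl}$, and then $u$ and $z$ through \eqref{uz}. By $u^\eps$ we mean any uniform limit of the solutions of \eqref{ueps} along a further subsequence. The functions $u^\eps$ and $V$ are differentiable almost everywhere, and their gradients are understood in this sense. These facts are verified in Section \ref{sec proof main}.

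Let $Q_\eps(x):=x+(-\frac\eps2,\frac\eps2)^n$. For a function $w$ and a vector field $F$, put
\begin{align*}
\langle w\rangle(x):=\frac1\eps\osc_{\Omega\cap Q_\eps(x)}w,\qquad[F](x):=\Big(\eps^{-n}\int_{\Omega\cap Q_\eps(x)}|F|^2r_\eps\Big)^{\frac12}.
\end{align*}
Note that $\int_{Q_\eps(x)}r_\eps=\eps^n$ for every $x$.

\begin{theorem}[Measurable coefficients]\label{thm meas}
For every $A$, every $p\in[1,\infty]$ and every $f\in W^{1+\frac1p,q}(\Omega)$,
\begin{align}
\|u^\eps-u+2\eps z\|_{L^\infty(\Omega)}&\leq C\eps^{1+\frac1p}\|f\|_{W^{1+\frac1p,q}(\Omega)},\label{Linfty}\\
\big\|\langle E^\eps\rangle+[G^\eps]\big\|_{L^p(\Omega)}&\leq C\omega_p(\eps)\|f\|_{W^{1+\frac1p,q}(\Omega)}.\label{weighted}
\end{align}
For $1\leq p\leq2$, the right-hand side of \eqref{weighted} also bounds $\big(\int_\Omega|G^\eps|^pr_\eps\big)^{1/p}$.
\end{theorem}

With $p=1$, \eqref{Linfty} gives the $\calO(\eps^2)$ expansion of \cite{GTY20} for all measurable $A$ and $f\in W^{2,q}(\Omega)$.

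Both theorems rest on two lemmata. Let $\Omega_\eps:=\{d\geq2n\eps\}$. The first lemma applies to any bounded solution, and hence to the boundary corrector.

\begin{lemma}[Boundary corrector]\label{lem bdry}
Let $A$ be regular, and let $L^\eps\theta=0$ and $|\theta|\leq1$ in $\Omega$. Then $|\nabla\theta|\leq C_A\langle\theta\rangle$ and $\langle\theta\rangle+[\nabla\theta]\leq C/d$ in $\Omega_\eps$, and
\begin{align*}
\int_{\Omega_\eps}\big(\langle\theta\rangle+[\nabla\theta]\big)\leq C|\log\eps|^{\frac12}.
\end{align*}
\end{lemma}

\begin{lemma}[Interior remainder]\label{lem int}
Let $A$ be regular, $\sigma\in[0,1]$ and
\begin{align}\label{N}
N:=\|u\|_{W^{3+\sigma,q}(\Omega)}+\|z\|_{W^{2+\sigma,q}(\Omega)}<\infty.
\end{align}
Then $|E^\eps|\leq CN(\eps^2+\eps^{1+\sigma}d)$ in $\Omega$. Moreover, there is a function $\theta^\eps$ with $L^\eps\theta^\eps=0$ and $|\theta^\eps|\leq CN$ in $\Omega$ such that, in $\Omega_\eps$,
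\begin{align*}
\langle E^\eps-\eps^2\theta^\eps\rangle+[G^\eps-\eps^2\nabla\theta^\eps]\leq CN\eps^{1+\sigma},\qquad|G^\eps-\eps^2\nabla\theta^\eps|\leq C_AN\eps^{1+\sigma}.
\end{align*}
\end{lemma}

The next two theorems show that Theorem \ref{thm main} is optimal in several respects.

\begin{theorem}[Optimality for $p>1$]\label{thm lower}
Let $A$ be regular and not constant. For all $f$ in an open dense subset of $C^\infty(\bar\Omega)$ and all $p\in(1,\infty]$,
\begin{align*}
\liminf_{\eps\to0}\eps^{-1-\frac1p}\|\nabla E^\eps\|_{L^p(\Omega)}>0,\qquad\liminf_{\eps\to0}\eps^{-1-\frac1p}\|G^\eps\|_{L^p(\Omega)}>0.
\end{align*}
\end{theorem}

\begin{theorem}[Counterexamples]\label{thm counter}
Let $A_*(y):=(1+\frac12\sin(2\pi y_n))^{-1}I$.
\begin{itemize}
\item[(i)] Let $\delta$ be any positive function with $\delta(\eps)\to0$ as $\eps\to0$. There is a bounded $C^\infty$ domain $\Omega$ such that, for $A=A_*$ and $f\equiv1$, we have $G^\eps=\nabla E^\eps$ and
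\begin{align*}
\limsup_{\eps\to0}\frac{\|G^\eps\|_{L^1(\Omega)}}{\delta(\eps)\,\eps^2|\log\eps|^{1/2}}=\infty.
\end{align*}
\item[(ii)] Let $A=A_*$, $p\in[1,\infty]$ and $0\leq s<1+\frac1p$. On every $\Omega$ there is an $f\in W^{s,q}(\Omega)$ for which $\|G^\eps\|_{L^1(\Omega)}$ is not $\calO(\omega_p(\eps))$.
\item[(iii)] Let $n\geq3$. On every $\Omega$ there are a measurable uniformly elliptic $A$, an $f\in C^\infty(\bar\Omega)$, and approximation solutions $u^{1/j}$ that do not belong to $BV(\Omega)$ for any large integer $j$.
\end{itemize}
\end{theorem}

Part (iii) is deduced from the recent example of Le, Sun, Tran \cite{LST26}. Their example also indicates the main obstacle in Theorem \ref{thm meas}: ellipticity alone gives no $L^1$ bound on gradients, while $\nabla V$ appears in the equation for the error. The reduction to divergence-form used in \cite{ST21} is not available either, since $r$ may be unbounded. We instead dominate $|\nabla V|$ by a constant plus $L$ applied to a bounded function, and then use the maximum principle.

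Several ingredients are borrowed. The form of the expansion is that of \cite{GTY20,ST21}. Mollifying $u$ at scale $\eps$ is standard for divergence-form equations \cite{She18}. Lemma \ref{lem C1a} follows the compactness method of Avellaneda, Lin \cite{AL89}. Energy and area integral estimates weighted by adjoint solutions go back to Fabes, Stroock \cite{FS84} and Escauriaza, Kenig \cite{EK93}. The Riesz product in Section \ref{sec log} is a classical device \cite{Zyg}.

\subsection{Structure of the paper}

Section \ref{sec proofs} contains the uniform estimates, followed by the proofs of Lemmata \ref{lem bdry} and \ref{lem int} and of Theorems \ref{thm main} and \ref{thm meas}. Theorems \ref{thm lower} and \ref{thm counter} are proved in Section \ref{sec opt}. Section \ref{sec ext} extends the estimates to convex domains and lists what remains open.

\section{Proofs of the main results}\label{sec proofs}

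Until the last step of Section \ref{sec proof main}, $A$ is regular. In Lemmata \ref{lem bdry} and \ref{lem int} and in Section \ref{sec unif}, we use only that $\Omega$ is a bounded Lipschitz domain with an exterior ball of fixed radius $R_0$ at every boundary point. In particular $|\{0<d<t\}|\leq Ct$. We put
\begin{align*}
\beta:=1-\tfrac nq,\qquad\alpha:=\tfrac\beta2.
\end{align*}

\subsection{Uniform estimates}\label{sec unif}

We use the Aleksandrov--Bakelman--Pucci (ABP) estimate and the Krylov--Safonov estimate \cite[Chapter 9]{GT01}. By ABP and H\"older's inequality, if $L^\eps w\leq g$ in an open set $D$ of diameter at most $2\rho$, then
\begin{align}\label{ABP}
\sup_Dw\leq\sup_{\partial D}w+C\rho^{1+\beta}\|g\|_{L^q(D)}.
\end{align}

Regular coefficients admit interior $W^{2,q_0}$ estimates for some $q_0\in(n,q]$; see \cite{CFL91} for VMO and \cite{Cam67} for $n=2$. Consequently, Dirichlet problems on Lipschitz domains $D$ with continuous boundary values and sources in $L^q$ are uniquely solvable in $W^{2,q_0}_{\rm loc}(D)\cap C(\bar D)$. All solutions below lie in this class. They satisfy
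\begin{align}\label{local}
|\nabla w(x)|\leq C_A\big(\rho^{-1}\|w\|_{L^\infty(B_\rho(x))}+\rho^\beta\|L^\eps w\|_{L^q(B_\rho(x))}\big)\qquad(0<\rho\leq\eps).
\end{align}
This is the only source of the constants $C_A$.

\begin{lemma}[Correctors]\label{lem cell}
Let $\mathbf v:=(V,\chi)$, $\gamma:=|\nabla\mathbf v|$ and $W:=-|\mathbf v|^2$. Then
\begin{align*}
\|r\|_{L^{n/(n-1)}(Y)}+\|\mathbf v\|_{L^\infty}+|c_j^{kl}|+\int_Yr\gamma^2\leq C,\qquad LW\geq\lambda\gamma^2-C,\qquad\gamma\leq C_A.
\end{align*}
\end{lemma}

\begin{proof}
By the Krylov--Safonov estimate, there is a radius $R_1\leq C$ such that solutions of $Lw=0$ in $B_{R_1}$ satisfy $\osc_{B_{\sqrt n}}w\leq\frac12\osc_{B_{R_1}}w$. Let $w$ be periodic. Let $w_0$ vanish on $\partial B_{R_1}$ and solve $Lw_0=Lw$ in $B_{R_1}$. Since $B_{\sqrt n}$ contains a period cell, the oscillation decay for $w-w_0$ gives
\begin{align}\label{perosc}
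\osc w\leq6\|w_0\|_{L^\infty}.
\end{align}
In particular $\osc w\leq C\|Lw\|_{L^n(Y)}$, and so $|V|\leq C$.

Next let $g\geq0$ be bounded and periodic, let $\bar g:=\int_Ygr$, and let $w$ be periodic with $Lw=g-\bar g$. At a maximum point $x_1$ of $w$, form $w-\frac{\bar g}{2n\Lambda}|x-x_1|^2$. The operator $L$ applied to this function is at most $g$, so ABP in $B_1(x_1)$ gives $\bar g\leq C\|g\|_{L^n(Y)}$. Duality yields the bound on $r$.

For smooth $A$, the existence of $r$ and of such $w$ is classical. The two bounds just proved extend it to regular $A$ by mollification, with $\int_YrL\phi=0$ for all $\phi\in W^{2,n}(\T^n)$.

The identity $L(w^2)=2wLw-2A\nabla w\cdot\nabla w$ gives $L(-|V|^2)\geq2\lambda|\nabla V|^2-C$. Integrating against $r$, we find $\int_Yr|\nabla V|^2\leq C$, and hence $|c_j^{kl}|\leq C$. Therefore
\begin{align*}
|L\chi|\leq C(1+|\nabla V|)\leq C+L(-|V|^2).
\end{align*}
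If $w$ is a component of $\chi$, then $L(\pm w_0+|V|^2)\leq C$. So $|w_0|\leq C$, and $|\chi|\leq C$ by \eqref{perosc}. Now $LW\geq2\lambda\gamma^2-C(1+\gamma)\geq\lambda\gamma^2-C$, and integration against $r$ bounds $\int_Yr\gamma^2$. Finally, \eqref{local} applied first to $V$ and then to $\chi$ gives $\gamma\leq C_A$.
\end{proof}

Periodizing a test function, we obtain
\begin{align}\label{adjoint}
\int_{\R^n}r_\eps L^\eps\phi=0\qquad\text{for all compactly supported }\phi\in W^{2,n}(\R^n).
\end{align}

Let $\calK$ be convolution with $\eps^{-n}k(\cdot/\eps)$, where $k(x):=\exp(-\sqrt{1+|x|^2})$. We say that a function $g$ on an open set $D$ has \emph{size $S$} if
\begin{align*}
|g|\leq g_0+\gamma_\eps\calK F\quad\text{with }g_0,F\geq0\text{ and }\|g_0\|_{L^q(D)}+\|F\|_{L^q(\R^n)}\leq S.
\end{align*}
This implies $\|g\|_{L^q(D)}\leq C_AS$. The next lemma lets us avoid the constant $C_A$.

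\begin{lemma}[Sources containing corrector gradients]\label{lem source}
If $g$ has size $S$ on $D$, there are functions $g_1$ and $\psi$ with
\begin{align*}
|g|\leq g_1+L^\eps\psi\ \text{ in }D,\qquad\|g_1\|_{L^q(D)}\leq CS,\qquad\|\psi\|_{L^\infty}\leq CS\eps^{1+\beta}.
\end{align*}
Moreover, $\eps^{-n}\int_{D\cap B_{n\eps}(x)}r_\eps|g|\leq CS\eps^{\beta-1}$ for every $x$.
\end{lemma}

\begin{proof}
The function $m:=\calK F$ satisfies $\|m\|_{L^q}\leq CS$, $\|m\|_{L^\infty}\leq CS\eps^{\beta-1}$ and $\eps|\nabla m|+\eps^2|D^2m|\leq Cm$. Put $\psi:=\eps^2mW_\eps$. Since $|W|\leq C$ and $|\nabla W|\leq C\gamma$, Lemma \ref{lem cell} gives
\begin{align*}
L^\eps\psi\geq m(\lambda\gamma_\eps^2-C\gamma_\eps-C)\geq m(\gamma_\eps-C).
\end{align*}
So we may take $g_1:=g_0+Cm$. The last claim follows from H\"older's inequality and the bounds on $\|r\|_{L^{n/(n-1)}}$, $\int_Yr\gamma^2$ and $\|m\|_{L^\infty}$.
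\end{proof}

\begin{lemma}[Large-scale $C^{1,\alpha}$ estimate]\label{lem C1a}
Let $\rho\geq n\eps$, and let $L^\eps w$ have size $S$ on $B_\rho(x)$. Put $T:=\rho^{-1}\|w\|_{L^\infty(B_\rho(x))}+S\rho^\beta$. There is an affine function $\ell$ with
\begin{align*}
|\nabla\ell|\leq CT,\qquad\|w-\ell\|_{L^\infty(B_{n\eps}(x))}\leq CT\eps(\eps/\rho)^\alpha.
\end{align*}
\end{lemma}

\begin{proof}
We first claim that there are $\tau,\eps_0\in(0,\frac14)$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. If $\eps\leq\eps_0$, $L^\eps w=0$ and $|w|\leq1$ in $B_1$, then $|w-\ell|\leq\frac12\tau^{1+\alpha}$ in $B_\tau$ for some affine $\ell$ with $|\nabla\ell|\leq C$.

Choose $\tau$ so that this holds with $\frac14$ in place of $\frac12$ for all constant coefficients between $\lambda I$ and $\Lambda I$. Suppose the claim fails along a sequence $A_m$, $\eps_m\to0$, $w_m$. We may assume that $\bar A_m\to\bar A_\infty$ and, by Krylov--Safonov, that $w_m\to w$ locally uniformly. For a quadratic polynomial $P$, the functions $P_m:=P+\eps_m^2V_m(\cdot/\eps_m):D^2P$ converge uniformly to $P$ by Lemma \ref{lem cell}. They solve $-A_m(\cdot/\eps_m):D^2P_m=-\bar A_m:D^2P$. By the maximum principle, $P$ cannot touch $w$ strictly from above if $-\bar A_\infty:D^2P>0$, nor strictly from below if $-\bar A_\infty:D^2P<0$. Thus $\bar A_\infty:D^2w=0$ in the viscosity sense, and hence classically. This contradicts the choice of $\tau$.

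Now let $\rho_k:=\tau^k\rho$, $\ell_0:=0$ and $e_k:=\rho_k^{-1}\|w-\ell_k\|_{L^\infty(B_{\rho_k}(x))}$. Suppose that $\rho_k\geq\eps\max(1/\eps_0,n/\tau)$. On $B_{\rho_k}(x)$, compare $w-\ell_k$ with the solution of the homogeneous equation that has the same boundary values. By Lemma \ref{lem source} and \eqref{ABP}, they differ by at most $CS\rho_k^{1+\beta}$. The rescaled claim then provides $\ell_{k+1}$ with
\begin{align*}
e_{k+1}\leq\tfrac12\tau^\alpha e_k+CS\rho_k^\beta,\qquad|\nabla\ell_{k+1}-\nabla\ell_k|\leq Ce_k.
\end{align*}
Hence $e_k\leq CT\tau^{k\alpha}$ and $|\nabla\ell_k|\leq CT$. The iteration stops at a radius between $n\eps$ and $C\eps$.
\end{proof}

The following boundary estimate is classical in kind and does not use periodicity.

\begin{lemma}[Growth at the boundary]\label{lem growth}
Let $x_0\in\partial\Omega$ and $D_\rho:=\Omega\cap B_\rho(x_0)$. If $L^\eps w\leq g$ in $D_\rho$ and $w\leq0$ on $\partial\Omega\cap\bar B_\rho(x_0)$, then
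\begin{align*}
w(x)\leq C|x-x_0|\Big(\rho^{-1}\sup_{D_\rho}w_++\rho^\beta\|g\|_{L^q(D_\rho)}\Big)\qquad(x\in D_\rho).
\end{align*}
\end{lemma}

\begin{proof}
Let $B_{R_0}(y_0)$ be the exterior ball at $x_0$, and let $b:=R_0^{-\kappa}-|x-y_0|^{-\kappa}$ with $\kappa:=n\Lambda/\lambda$. In $\Omega$ we have $L^\eps b\geq0$, $0\leq b\leq C|x-x_0|$ and $|\nabla b|\geq c$. Put $\rho_k:=2^{-k}\rho$. For a sufficiently large constant $C_1$,
\begin{align*}
\Phi_k:=\rho_k^{-2}|x-x_0|^2+C_1\big(1-e^{-b/\rho_k}\big)
\end{align*}
satisfies $L^\eps\Phi_k\geq0$ in $D_{\rho_k}$.

Suppose that $w\leq a_kb+e_k\rho_k$ in $D_{\rho_k}$. This holds for $k=0$ with $a_0:=0$ and $e_0:=\rho^{-1}\sup w_+$. Then $w-a_kb-e_k\rho_k\Phi_k\leq0$ on $\partial D_{\rho_k}$. By \eqref{ABP}, the hypothesis holds for $k+1$ with
\begin{align*}
a_{k+1}:=a_k+C_1e_k,\qquad e_{k+1}:=\tfrac12e_k+C\rho_k^\beta\|g\|_{L^q(D_\rho)}.
\end{align*}
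So $a_k+e_k\leq C(e_0+\rho^\beta\|g\|_{L^q(D_\rho)})$ for all $k$. Choose $k$ with $\rho_{k+1}\leq|x-x_0|<\rho_k$.
\end{proof}

\begin{lemma}[Weighted Caccioppoli inequality]\label{lem cacc}
Let $x\in\Omega$ and $D:=\Omega\cap B_{n\eps}(x)$. Suppose that $L^\eps w$ has size $S$ on $D$, and that $w=0$ on the possibly empty set $\partial\Omega\cap B_{n\eps}(x)$. Then
\begin{align*}
[\nabla w](x)\leq C\big(\eps^{-1}\|w\|_{L^\infty(D)}+S\eps^\beta\big).
\end{align*}
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_{n\eps}(x))$ with $0\leq\zeta\leq1$, $\zeta=1$ on $Q_\eps(x)$ and $\eps|\nabla\zeta|+\eps^2|D^2\zeta|\leq C$. For $t>0$, the function $\zeta^2(|w|-t)_+^2$ has compact support in $D$ and is admissible in \eqref{adjoint}. We expand, absorb the mixed term by Young's inequality, and let $t\to0$. This gives
\begin{align*}
\int_Dr_\eps\zeta^2|\nabla w|^2\leq C\eps^{n-2}\|w\|^2_{L^\infty(D)}+C\|w\|_{L^\infty(D)}\int_Dr_\eps|L^\eps w|.
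\end{align*}
The last statement of Lemma \ref{lem source} completes the proof.
\end{proof}

Let $\varphi\in C_c^\infty(B_{1/2})$ be radial and nonnegative with integral one. From now on, $\calJ_0$ denotes convolution with $\eps^{-n}\varphi(\cdot/\eps)$, and $\calJ:=\calJ_0\calJ_0$. Then $\calJ$ preserves affine functions, and $|\calJ_0F|\leq C\calK|F|$.

\subsection{Proof of Lemma \ref{lem bdry}}

\emph{Step 1: pointwise bounds.} The inequality $|\nabla\theta|\leq C_A\langle\theta\rangle$ follows from \eqref{local} applied to $\theta-\theta(x)$. Put $e:=\eps^\alpha d^{-1-\alpha}$. Then $e\leq C/d$ in $\Omega_\eps$ and $\int_{\Omega_\eps}e\leq C$. For $x\in\Omega_\eps$, Lemma \ref{lem C1a} with $\rho=d(x)$ and Lemma \ref{lem cacc} give an affine $\ell_x$ with
\begin{align}\label{ellx}
|\nabla\ell_x|\leq\frac C{d(x)},\qquad\eps^{-1}\|\theta-\ell_x\|_{L^\infty(B_{n\eps}(x))}+[\nabla\theta-\nabla\ell_x](x)\leq Ce(x).
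\end{align}
Hence $\langle\theta\rangle+[\nabla\theta]\leq C/d$. Since $|\nabla\ell_x|=[\nabla\ell_x](x)$, we also get
\begin{align}\label{osc by energy}
\langle\theta\rangle\leq C([\nabla\theta]+e)\qquad\text{in }\Omega_\eps.
\end{align}

\emph{Step 2: a regularized distance.} Let $x\in\Omega$, and let $B_{R_0}(y_0)$ be the exterior ball at a nearest boundary point. The function $|\cdot-y_0|-R_0$ touches $d$ from above at $x$. Hence $D^2d\leq R_0^{-1}I$ in $\Omega$ in the sense of distributions, and
\begin{align*}
|D^2\calJ d|\leq2nR_0^{-1}-\Delta\calJ d\qquad\text{in }\{d>\eps\}.
\end{align*}
Multiplying by $\min(1,(d/\eps-1)_+)$ and integrating by parts, we obtain $\int_{\{d>2\eps\}}|D^2\calJ d|\leq C$.

Fix a smooth $\phi\geq0$ with $\phi(t)=0$ for $t\leq5n$ and $\phi(t)=t$ for $t\geq6n$. Put $\eta_0:=\eps\phi(\eps^{-1}\calJ d)$ and $\eta:=\calJ\eta_0$. Then $\int|D^2\eta_0|\leq C$. The function $\eta\geq0$ is supported in $\{d\geq4n\eps\}$, satisfies $|\nabla\eta|\leq C$, and is at least $d/2$ in $\{d\geq7n\eps\}$. Let $\sum'$ denote summation over those $x\in\eps\Z^n$ for which $Q_\eps(x)$ meets the support of $\eta$. Since $D^2\eta=\calJ D^2\eta_0$,
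\begin{align}\label{sum}
{\sum}'\,\eps^n\Big(e(x)+\sup_{Q_\eps(x)}|D^2\eta|\Big)\leq C.
\end{align}

\emph{Step 3: a square function estimate.} We show that
\begin{align}\label{square}
\int_\Omega r_\eps\,\eta\,|\nabla\theta|^2\leq C.
\end{align}
Using $\eta\theta^2$ in \eqref{adjoint}, we have
\begin{align*}
2\int r_\eps\eta\,A_\eps\nabla\theta\cdot\nabla\theta=-\int r_\eps\theta^2A_\eps:D^2\eta-4I,\qquad I:=\int(rA)_\eps\nabla\eta\cdot\theta\nabla\theta.
\end{align*}
The first term on the right is bounded by \eqref{sum}. To bound $I$, put $\Theta:=\calJ\theta$. On each cube $Q_\eps(x)$ of the sum, \eqref{ellx} gives
\begin{align*}
\eps^{-1}|\theta-\Theta|+|\nabla\Theta-\nabla\ell_x|+\eps|D^2\Theta|\leq Ce(x),\qquad|\nabla\Theta|\leq C/d(x).
\end{align*}
Thus $[\theta\nabla\theta-\Theta\nabla\Theta](x)\leq Ce(x)$. By \eqref{sum}, replacing $\theta\nabla\theta$ with $\Theta\nabla\Theta$ changes $I$ by at most $C$.

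The matrix field $\Theta\nabla\Theta\otimes\nabla\eta$ has oscillation at most $C(e(x)+\sup_{Q_\eps(x)}|D^2\eta|)$ on $Q_\eps(x)$. Also, $(rA)_\eps-\bar A$ has mean zero on this cube, and its $L^1$ norm there is at most $C\eps^n$. So replacing $(rA)_\eps$ with $\bar A$ again changes the integral by at most $C$. What remains is
\begin{align*}
\int\bar A\nabla\eta\cdot\Theta\nabla\Theta=-\frac12\int\Theta^2\,\bar A:D^2\eta,
\end{align*}
which is bounded. This proves \eqref{square}.

\emph{Step 4: conclusion.} By \eqref{square} and Fubini's theorem, $\int_{\{d\geq8n\eps\}}d\,[\nabla\theta]^2\leq C$. The Cauchy--Schwarz inequality yields
\begin{align*}
\int_{\{d\geq8n\eps\}}[\nabla\theta]\leq C\Big(\int_{\{d\geq\eps\}}\frac1d\Big)^{\frac12}\leq C|\log\eps|^{\frac12}.
\end{align*}
The strip $\{2n\eps\leq d<8n\eps\}$ contributes at most $C$, by Step 1. The bound for $\langle\theta\rangle$ follows from \eqref{osc by energy}. \qed

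\subsection{Proof of Lemma \ref{lem int}}

\emph{Step 1: mollification.} Extend $u$ and $z$ to $\R^n$, with norms in the spaces of \eqref{N} at most $CN$. Put $U:=\calJ u$ and $Z:=\calJ z$. Since the kernel is even, the usual estimates for mollifiers give
\begin{align}\label{moll q}
\begin{split}
\|D^2(U-u)\|_{L^q}+\eps\|D^3(U-u)\|_{L^q}+\eps\|D^2(Z-z)\|_{L^q}&\leq CN\eps^{1+\sigma},\\
\eps^{1+j}\big(\|D^{3+j}\calJ_0u\|_{L^q}+\|D^{2+j}\calJ_0z\|_{L^q}\big)&\leq CN\eps^{1+\sigma}\qquad(j=1,2).
\end{split}
\end{align}
As $q>n$, the functions $D^2u$ and $\nabla z$ are bounded and $\sigma$-H\"older continuous, with norms at most $CN$. Hence, pointwise and for $j=1,2$,
\begin{align}\label{moll inf}
\begin{split}
|U-u|+\eps|Z-z|&\leq CN\eps^2,\\
\eps^{-1}|\nabla(U-u)|+|D^2(U-u)|+|\nabla(Z-z)|&\leq CN\eps^\sigma,\\
\eps^j\big(|D^{2+j}U|+|D^{1+j}Z|\big)&\leq CN\eps^\sigma.
\end{split}
\end{align}

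\emph{Step 2: the expansion.} Define
\begin{align*}
\Psi:=U-2\eps Z+\eps^2V_\eps:D^2(U-2\eps Z)+2\eps^3\chi^{jkl}_\eps\partial^3_{jkl}U.
\end{align*}
For smooth $T$, \eqref{cell} gives
\begin{align*}
L^\eps(T+\eps^2V_\eps:D^2T)=\bar LT-2\eps(a_{ij}\partial_iv^{kl})_\eps\partial^3_{jkl}T-\eps^2(a_{ij}v^{kl})_\eps\partial^4_{ijkl}T.
\end{align*}
We use this with $T=U-2\eps Z$, together with the equation for $\chi$. The terms $(a_{ij}\partial_iv^{kl})_\eps\partial^3_{jkl}U$ cancel, and we obtain
\begin{align*}
\big|L^\eps\Psi-\bar LU+2\eps(\bar LZ+c_j^{kl}\partial^3_{jkl}U)\big|\leq C(1+\gamma_\eps)\sum_{j=1}^2\eps^{1+j}\big(|D^{3+j}U|+|D^{2+j}Z|\big).
\end{align*}
The last sum is at most $C\calK F$, where $F$ is the same sum formed with $\calJ_0u$ and $\calJ_0z$ in place of $U$ and $Z$. By \eqref{uz} and \eqref{moll q}, the function $g:=f-L^\eps\Psi$ therefore has size
\begin{align*}
S:=CN\eps^{1+\sigma}\qquad\text{on }\Omega.
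\end{align*}

Let $R$ solve $L^\eps R=g$ in $\Omega$ with $R=0$ on $\partial\Omega$, and define $\theta^\eps$ by $u^\eps=\Psi+R+\eps^2\theta^\eps$. Then $L^\eps\theta^\eps=0$, and
\begin{align}\label{decomp}
E^\eps=R+\eps^2\theta^\eps+P,\qquad G^\eps=\nabla R+\eps^2\nabla\theta^\eps+P'.
\end{align}
Here, with $P_1:=2\eps^3(\chi^{jkl}_\eps\partial^3_{jkl}U-V_\eps:D^2Z)$,
\begin{align*}
P&:=(U-u)-2\eps(Z-z)+\eps^2V_\eps:D^2(U-u)+P_1,\\
P'&:=\nabla(U-u)-2\eps\nabla(Z-z)+\eps(\nabla v^{kl})_\eps\partial^2_{kl}(U-u)+\eps^2v^{kl}_\eps\nabla\partial^2_{kl}U+\nabla P_1.
\end{align*}
From \eqref{moll inf} and Lemma \ref{lem cell} we get
\begin{align}\label{P}
|P|\leq CN\eps^2,\qquad\langle P\rangle\leq CS,\qquad|P'|\leq CS(1+\gamma_\eps).
\end{align}
For $\langle P\rangle$, the first two terms of $P$ are estimated through their gradients, and the others through their suprema. In particular $[P']\leq CS$ and $|P'|\leq C_AS$. On $\partial\Omega$ we have $\eps^2\theta^\eps=-\eps^2V_\eps:D^2u-P$. So $|\theta^\eps|\leq CN$ by the maximum principle.

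\emph{Step 3: the remainder $R$.} Take $g_1$ and $\psi$ from Lemma \ref{lem source}. The functions $w_\pm:=\pm R-\psi-\|\psi\|_{L^\infty}$ satisfy $L^\eps w_\pm\leq g_1$ in $\Omega$ and $w_\pm\leq0$ on $\partial\Omega$. By \eqref{ABP} and Lemma \ref{lem growth} with $\rho=2\,\mathrm{diam}\,\Omega$, we have $w_\pm\leq CSd$. Hence
\begin{align*}
|R|\leq CS(d+\eps)\qquad\text{in }\Omega.
\end{align*}
With \eqref{decomp} and \eqref{P}, this proves the bound on $|E^\eps|$.

For $x\in\Omega_\eps$, apply Lemma \ref{lem C1a} with $\rho=d(x)$. Then $T\leq CS$, so $|R-R(x)|\leq CS\eps$ in $B_{n\eps}(x)$. Lemma \ref{lem cacc} gives $\langle R\rangle(x)+[\nabla R](x)\leq CS$, and \eqref{local} gives $|\nabla R(x)|\leq C_AS$. The remaining claims follow from \eqref{decomp} and \eqref{P}. \qed

\subsection{Proofs of Theorems \ref{thm main} and \ref{thm meas}}\label{sec proof main}

Put $\sigma:=\frac1p$. By Lemma \ref{lem cell} and elliptic regularity for $\bar L$ on the smooth domain $\Omega$, the quantity \eqref{N} satisfies $N\leq C\|f\|_{W^{1+\sigma,q}(\Omega)}$. This is the only use of smoothness of $\Omega$ in Steps 1 and 2.

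\emph{Step 1: the boundary strip.} Let $w:=u^\eps-u+2\eps z$. By Lemma \ref{lem int},
\begin{align}\label{w}
|w|\leq CN(\eps^2+\eps^{1+\sigma}d),
\end{align}
which gives \eqref{Linfty}. Also, $w=0$ on $\partial\Omega$ and
\begin{align*}
L^\eps w=(A_\eps-\bar A):D^2u-2\eps A_\eps:D^2z.
\end{align*}
Let $x\in\Omega\setminus\Omega_\eps$, let $x_0$ be a nearest boundary point, and let $D:=\Omega\cap B_{4n\eps}(x_0)$. Then $|w|\leq CN\eps^2$ in $D$ and $\eps^\beta\|L^\eps w\|_{L^q(D)}\leq CN\eps$. Lemma \ref{lem cacc} yields $[\nabla w](x)\leq CN\eps$. Lemma \ref{lem growth} yields $|w|\leq CN\eps\,d(x)$ in $B_{d(x)}(x)$. So $|\nabla w(x)|\leq C_AN\eps$, by \eqref{local} with $\rho=d(x)/(2n)$. Since $|G^\eps-\nabla w|\leq CN\eps\gamma_\eps$, we conclude that
\begin{align}\label{strip}
\langle E^\eps\rangle+[G^\eps]\leq CN\eps,\qquad|G^\eps|\leq C_AN\eps\qquad\text{in }\Omega\setminus\Omega_\eps.
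\end{align}

\emph{Step 2: regular coefficients.} Lemmata \ref{lem bdry} and \ref{lem int} and \eqref{strip} give the pointwise bound
\begin{align}\label{pointwise}
\langle E^\eps\rangle+[G^\eps]\leq CN\Big(\eps^{1+\sigma}+\frac{\eps^2}{d+\eps}\Big)\qquad\text{in }\Omega.
\end{align}
They give the same bound for $|G^\eps|$, with $C_A$ in place of $C$. For $p>1$ we have $\|(d+\eps)^{-1}\|_{L^p(\Omega)}\leq C\eps^{\frac1p-1}$, which gives the rate $\eps^{1+\frac1p}$. For $p=1$, the strip and the remainder of Lemma \ref{lem int} contribute $\calO(\eps^2)$. The term $\eps^2\theta^\eps$ contributes $\calO(\eps^2|\log\eps|^{\frac12})$, by Lemma \ref{lem bdry}. This proves \eqref{weighted} and the first estimate of Theorem \ref{thm main}.

The bound on $\|E^\eps\|_{W^{1,p}}$ follows from \eqref{w} and $|\nabla E^\eps-G^\eps|\leq C\eps^2|D^3u|$. The $W^{1,\infty}$ bound follows from the case $p=\infty$, because $|\nabla z|+\gamma_\eps|D^2u|\leq C_AN$.

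\emph{Step 3: measurable coefficients.} Let $A_m\to A$ be as in the introduction, and mark the associated objects with $m$. The required subsequences exist by Lemma \ref{lem cell}, the Krylov--Safonov estimate and Lemma \ref{lem growth}. Since $\bar A_m\to\bar A$ and the numbers $c_j^{kl}$ converge, $u_m\to u$ in $C^2(\bar\Omega)$ and $z_m\to z$ in $C^1(\bar\Omega)$. Thus $E_m^\eps\to E^\eps$ uniformly. The constants in \eqref{Linfty} and \eqref{weighted} do not depend on $m$. So \eqref{Linfty} and the bound on $\langle E^\eps\rangle$ pass to the limit.

For the gradients we use Lin's $W^{2,\delta}$ estimate \cite{Lin86}, in the form given in \cite[Section 7.1]{CC95}. Let $w_m$ be $u_m^\eps$ or a component of $V_m$, let $w$ be its uniform limit, and let $B$ be a ball whose double lies compactly in the domain of $w$. Let $t_m(x)$ be the least $t$ such that
\begin{align*}
|w_m(y)-w_m(x)-\nabla w_m(x)\cdot(y-x)|\leq t|y-x|^2\qquad\text{for all }y\in2B.
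\end{align*}
The estimate says that $|\{x\in B:t_m(x)>t\}|\leq C_Bt^{-\delta}$, with $C_B$ and $\delta>0$ independent of $m$.

By Fatou's lemma, $t_\infty:=\liminf t_m$ is finite almost everywhere in $B$. Where it is finite, $w$ is differentiable and satisfies the displayed inequality with $t=t_\infty(x)$. Where $t_m,t_\infty\leq t$, comparing the two inequalities gives $|\nabla w_m-\nabla w|\leq C(t\|w_m-w\|_{L^\infty})^{1/2}$ for large $m$. Hence $\nabla w_m\to\nabla w$ in measure, and so $G_m^\eps\to G^\eps$ in measure.

For each $t>0$, it follows that $\min(|G^\eps_m|^2,t)$ converges strongly in $L^n(\Omega)$, while the invariant measures converge weakly in $L^{n/(n-1)}$. Letting $m\to\infty$ and then $t\to\infty$, we get $[G^\eps](x)\leq\liminf_m[G_m^\eps](x)$ for every $x$, where the bracket on the right is formed with $r_m$. Fatou's lemma gives \eqref{weighted}.

Finally, let $p\leq2$. By H\"older's inequality, $\eps^{-n}\int_{\Omega\cap Q_\eps(x)}|G^\eps|^pr_\eps\leq[G^\eps](x)^p$. Integrating over $x\in\Omega$ and using $|\Omega\cap Q_\eps(y)|\geq c\eps^n$ for $y\in\Omega$, we obtain the last assertion of Theorem \ref{thm meas}. \qed

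\section{Optimality of the estimates}\label{sec opt}

\subsection{Proof of Theorem \ref{thm lower}}

Since $A$ is not constant, the unit vectors $\nu$ with $(A-\bar A)\nu\cdot\nu=0$ almost everywhere form a null set. Choose a unit vector $\nu$ outside this set and not parallel to any integer vector. Let $x_0\in\partial\Omega$ maximize $x\cdot\nu$, so that $\nu$ is the outer normal at $x_0$.

The functions $f\in C^\infty(\bar\Omega)$ with $(A-\bar A):D^2u(x_0)=0$ almost everywhere form a closed subspace. It is a proper subspace, because a function $u$ equal to $d^2$ near $\partial\Omega$ has $D^2u(x_0)=2\nu\otimes\nu$. Let $f$ lie in the complement, which is open and dense. By \eqref{cell}, $v:=V:D^2u(x_0)$ is then a nonzero continuous periodic function of mean zero.

Let $P_T:=\{t\in\nu^\perp:|t|<T\}$. For continuous periodic $\phi$, the averages $\fint_{P_T}\phi(y+t)\,dt$ converge to $\int_Y\phi$ as $T\to\infty$, uniformly in $y$. Indeed, this holds for each Fourier mode, by the choice of $\nu$. We also have $\fint|v-b|\geq\frac12(\fint|v|-|\fint v|)$ for every constant $b$. So there are $T,c_0>0$ with
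\begin{align*}
\fint_{P_T}|v(y+t)-b|\,dt\geq2c_0\qquad\text{for all }y\in\R^n,\ b\in\R.
\end{align*}
In the rest of this proof, constants may depend on $A$ and $f$.

Near $x_0$, parametrize $\partial\Omega$ by $X(t)=x_0+t+\varrho(t)\nu$, where $t\in\nu^\perp$ and $\nabla\varrho(0)=0$. On $\partial\Omega$ we have $E^\eps=-\eps^2V_\eps:D^2u$. By uniform continuity of $V$ and $D^2u$, there is a $\delta_0>0$ such that, for $|t_0|\leq\delta_0$ and small $\eps$,
\begin{align*}
\inf_{b\in\R}\fint_{P_T}|E^\eps(X(t_0+\eps t))-b|\,dt\geq c_0\eps^2.
\end{align*}
Apply the trace and Poincar\'e inequalities in the cylinder
\begin{align*}
D:=\{X(t_0+\eps t)-s\nu:t\in P_T,\ 0<s<\eps\}\subset\Omega.
\end{align*}
They give $\fint_D|\nabla E^\eps|\geq c\eps$. We can choose at least $c\eps^{1-n}$ disjoint cylinders of this kind, each of volume $c\eps^n$. H\"older's inequality yields $\|\nabla E^\eps\|_{L^p(\Omega)}\geq c\eps^{1+\frac1p}$. As $|G^\eps-\nabla E^\eps|=\calO(\eps^2)$ and $p>1$, the same holds for $G^\eps$. \qed

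\subsection{The logarithm: proof of Theorem \ref{thm counter}(i)}\label{sec log}

For $A=A_*$, direct substitution gives
\begin{align*}
r=1+\tfrac12\sin(2\pi y_n),\qquad\bar A=I,\qquad V=vI\ \text{ with }\ v=-\frac{\sin(2\pi y_n)}{8\pi^2}.
\end{align*}
Since $rA=I$, all $c_j^{kl}$ vanish, and $z=0$. Let $f\equiv1$. Then $-\Delta u^\eps=r_\eps$ and $E^\eps=u^\eps-u+\eps^2v_\eps$. It follows that $G^\eps=\nabla E^\eps$, and that $H^\eps:=-8\pi^2\eps^{-2}E^\eps$ solves
\begin{align*}
\Delta H^\eps=0\quad\text{in }\Omega,\qquad H^\eps=\sin(2\pi x_n/\eps)\quad\text{on }\partial\Omega.
\end{align*}
We shape the boundary so that these boundary values contain a Riesz product.

\emph{Step 1: the product.} For an integer $J\geq1$, put $M:=4^{J+1}$ and
\begin{align*}
g_J(t):=\frac14\,\mathrm{Im}\prod_{j=1}^J\Big(1+\frac i{\sqrt J}\cos(4^jt)\Big).
\end{align*}
This trigonometric polynomial has degree less than $M$, and $|g_J|\leq\frac14(1+\frac1J)^{J/2}<\frac12$. An integer has at most one representation $\sum_j\epsilon_j4^j$ with $\epsilon_j\in\{0,\pm1\}$. Hence $\hat g_J(4^j)=1/(8\sqrt J)$ for $1\leq j\leq J$. The harmonic function
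\begin{align*}
h(X):=\sum_m\hat g_J(m)e^{imX_1-|m|X_n}
\end{align*}
satisfies $|h|\leq\frac12$ for $X_n\geq0$ and $|\nabla h|\leq CM^2$ for $X_n\geq-1/M$. For $4^{-j}\leq X_n\leq2\cdot4^{-j}$, its Fourier coefficient at frequency $4^j$ shows that $\int_{-\pi}^\pi|\partial_nh|\,dX_1\geq c\,4^j/\sqrt J$. Summing over $j$, we obtain
\begin{align}\label{h lower}
\int_{1/M}^{1/2}\int_{-\pi}^\pi|\partial_nh|\,dX_1\,dX_n\geq c\sqrt J.
\end{align}

\emph{Step 2: the domain.} Write $x=(x',x_n)$. Fix $\zeta\in C_c^\infty(\{|x'|<20\})$ with $0\leq\zeta\leq1$ and $\zeta=1$ for $|x'|\leq10$. For $k\geq1$, and integers $J_k$ to be chosen, put
\begin{align*}
l_k:=\frac{2^{-k}}{100},\qquad M_k:=4^{J_k+1},\qquad\mu_k:=\frac{M_k^{k+3}}{l_k},\qquad\eps_k:=\frac{2\pi}{\mu_k}.
\end{align*}
In the coordinates $X:=(x-2^{-k}e_1)/l_k$, define
\begin{align*}
\phi_k(x'):=\mu_k^{-1}\zeta(X')\arcsin g_{J_k}(X_1).
\end{align*}
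These functions have disjoint supports. By Bernstein's inequality, $\|\phi_k\|_{C^k}\leq C_kM_k^{-3}$, where $C_k$ does not depend on $J_k$. We require $J_k$ to be so large that this is at most $2^{-k}$. Then $\phi:=\sum_k\phi_k$ is smooth and supported in $\{|x'|<1\}$. Let $\Omega$ be a bounded smooth domain that coincides with $\{x_n>\phi(x')\}$ in $(-4,4)^n$.

\emph{Step 3: comparison.} Fix $k$, drop the index, and regard $H:=H^{\eps_k}$ as a function of $X$. It is harmonic and bounded by $1$ in
\begin{align*}
D:=\{|X'|<10,\ \Phi(X')<X_n<1\},
\end{align*}
where $\Phi$ is the rescaled graph function and $|\Phi|\leq\tau:=M^{-3}$. On the graph, $H=g_J(X_1)$. So $|H-h|\leq CM^2\tau=C/M$ there, while $|H-h|\leq C$ in $D$.

For $|X_0'|\leq5$, consider $|X'-X_0'|^2+ns(4-s)$ with $s:=X_n+\tau$. This function is superharmonic and nonnegative in $D$, and it is at least $1$ on the top and on the lateral boundary. The maximum principle, evaluated at $X'=X_0'$, gives
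\begin{align*}
|H-h|\leq C(X_n+1/M)\qquad\text{for }X\in D\text{ with }|X'|\leq5.
\end{align*}
By the interior gradient estimate, $|\nabla(H-h)|\leq C$ for $|X'|\leq4$ and $1/M\leq X_n\leq\frac12$. Together with \eqref{h lower}, and in the original variables, this yields
\begin{align*}
\|\nabla H^{\eps_k}\|_{L^1(\Omega)}\geq l_k^{n-1}\big(c\sqrt{J_k}-C\big),
\end{align*}
where $c$ and $C$ depend only on $n$.

Now $|\log\eps_k|\leq C_kJ_k$. So for large $J_k$ the right-hand side is at least $c_k|\log\eps_k|^{\frac12}$, where $c_k>0$ does not depend on any of the integers $J_1,J_2,\dots$. Finally, take $J_k$ so large that also $\delta(\eps_k)\leq c_k/k$. Along $\eps_k$, the quotient in the theorem is then at least $k/(8\pi^2)$. \qed

\subsection{The right-hand side: proof of Theorem \ref{thm counter}(ii)}

Let $A=A_*$, so that $z=0$. For each $\eps$, the map $f\mapsto G^\eps$ is bounded and linear from $W^{s,q}(\Omega)$ to $L^1(\Omega)$. We test it on $f:=\sin(2\pi x_n/\eps)$, whose norm is at most $C\eps^{-s}$.

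As $\eps\to0$, we have $f\rightharpoonup0$ and $-\Delta u^\eps=r_\eps f\rightharpoonup\frac14$ weakly in $L^2(\Omega)$. Hence $u\to0$ and $u^\eps\to u_*$ in $H^1_0(\Omega)$, where $-\Delta u_*=\frac14$. The corrector term in $G^\eps$ equals $\eps(\nabla v)_\eps f$, which tends to zero. Thus $\|G^\eps\|_{L^1}\to\|\nabla u_*\|_{L^1}>0$.

The norm of the map is therefore at least $c\eps^s$ for small $\eps$. Since $\eps^s/\omega_p(\eps)\to\infty$, the uniform boundedness principle gives the claim. \qed

\subsection{The coefficient: proof of Theorem \ref{thm counter}(iii)}

We use the following result of Le, Sun, Tran \cite[Theorems 1.1 and 1.2]{LST26}. On $B_2\subset\R^3$ there are smooth symmetric matrices $A'_m$ and smooth functions $w_m$ with
\begin{align*}
I\leq A_m'\leq2^{81}I,\qquad A_m':D^2w_m=0,\qquad|w_m|\leq1.
\end{align*}
The $A_m'$ converge in $L^1$, and the $w_m$ converge uniformly to a function $w\notin BV(B_1)$. Outside $(-\frac12,\frac12)^3$, all $w_m$ equal one quadratic polynomial. There, all $A_m'$ equal one constant matrix, since $A'_m$ is defined in \cite{LST26} as a fixed function of $D^2w_m$. We extend $A_m'$ to $\R^3$ by this constant.

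Write $x=(x',x'')\in\R^3\times\R^{n-3}$. Take $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$. Take a nonzero $\xi\in C_c^\infty((-2,2)^{n-3})$, with $\xi:=1$ if $n=3$. Put
\begin{align*}
\tilde A_m:=\mathrm{diag}\Big(A_m',\ \Big(1-\zeta+\frac\zeta{w_m+2}\Big)I_{n-3}\Big),\qquad\tilde w_m:=\zeta(x')\,(w_m(x')+2)\,\xi(x'').
\end{align*}
For $x'\in B_1$ we have $\tilde A_m:D^2\tilde w_m=\Delta\xi$, and for the other $x'$ neither factor depends on $m$. So $\tilde A_m:D^2\tilde w_m$ is a smooth function independent of $m$. The $\tilde w_m$ converge uniformly to a function that is not of bounded variation.

Let $A_m$ be the periodic extension of $\tilde A_m(4\,\cdot)$ from $[-\frac12,\frac12]^n$. These matrices are smooth, satisfy $\frac13I\leq A_m\leq2^{81}I$, and converge in $L^1(Y)$ to some $A$. By a diagonal argument and ABP, we may pass to a subsequence along which the solutions of \eqref{ueps} converge uniformly for every $\eps=1/j$ and every $f\in C(\bar\Omega)$. The limits define bounded linear operators $T_j$ on $C(\bar\Omega)$.

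For large $j$, the domain $\Omega$ contains the closure of a cube $Q_{1/j}(x_j)$ with $x_j\in j^{-1}\Z^n$. The functions $\tilde w_m(4j(\cdot-x_j))$ then solve \eqref{ueps} with a smooth right-hand side that does not depend on $m$. Hence $\{f\in C^\infty(\bar\Omega):T_jf\in BV(\Omega)\}$ is a proper subspace. By lower semicontinuity of the total variation it is a countable union of closed sets, and so it is meagre. Baire's theorem provides an $f$ that lies in none of these subspaces. \qed

\section{Extensions and concluding remarks}\label{sec ext}

\subsection{Nonsmooth domains}

For convex domains, \cite[Section 4.1]{ST21} discusses the case $p=2$ under the Cordes condition. The argument of Section \ref{sec proofs} removes both restrictions, provided that $u$ and $z$ are sufficiently smooth.

\begin{theorem}\label{thm convex}
Let $\Omega$ be a bounded Lipschitz domain with a uniform exterior ball condition, for example a convex domain. Let $A$ be regular and $p\in[1,\infty]$. Then the estimates of Theorems \ref{thm main} and \ref{thm meas} hold with the norm of $f$ replaced by the quantity $N$ in \eqref{N}. Here $\sigma=\frac1p$, and $\sigma=0$ in the bound for $\|u^\eps-u\|_{W^{1,\infty}(\Omega)}$.
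\end{theorem}

\begin{proof}
Lemmata \ref{lem bdry} and \ref{lem int} were proved for such domains. Steps 1 and 2 of Section \ref{sec proof main}, and the last paragraph of that section, use nothing more once the estimates are expressed in terms of $N$.
\end{proof}

The gradient experiment in \cite{ST21} is posed on a square, with $u$ and $\Delta z$ polynomials. The corner singularities of $z$ are of the type $\rho^2\log\rho$, so $z\in W^{2+\sigma,q}$ for $\sigma<2/q$; see \cite{Gri11}. With $2<q<2p$, Theorem \ref{thm convex} proves the upper bound observed in that experiment for every $p>1$.

\subsection{Conclusion}

On smooth domains, the corrected gradient error is of order $\eps^{1+1/p}$ in $L^p$ for $1<p\leq\infty$, and this order is attained for every nonconstant regular coefficient. At $p=1$ the optimal general bound is $\eps^2|\log\eps|^{1/2}$. With the invariant measure as a weight on each cell, the upper bounds require no regularity of the coefficient.

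Two questions are not settled here. First, the order of differentiability $1+\frac1p$ of $f$ is optimal, but we have kept the integrability condition $q>n$ of \cite{ST21} and do not claim that it is necessary for $p<\infty$. Second, the domain in Theorem \ref{thm counter}(i) is specially constructed, and we have not determined whether the logarithm can be removed on, say, uniformly convex domains.

\end{document}
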